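\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Minors, expansion, and polynomial piercing bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be a finite family of vertex sets in a graph with no $K_t$ minor, or of arbitrary subsets of a surface in which $K_t$ does not embed. Suppose that every intersection of members of $\FF$ has at most $b$ path-components. We prove that if among any $p$ members some three have a common point, then $\FF$ can be pierced by $(bpt)^C$ points, where $C$ is an absolute constant. The main step is a fractional Helly theorem: if an $\alpha$-fraction of the triples intersect, then some point lies in an $(\alpha/bt)^C$-fraction of the members. Polynomial dependence on each parameter is necessary. We also show that connected covers in $K_t$-minor-free graphs satisfy the colorful Helly theorem with $O(t\log t)$ colors. This is within a logarithmic factor of the optimal value predicted by a conjecture of Holmsen, Kim and Lee.
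\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{Covers with few components}
Holmsen, Kim and Lee \cite{HKL} call a family of induced subgraphs a \emph{connected cover} if all of its non-empty intersections are connected. They showed that in a graph with no $K_5$ minor such families behave much like convex sets in the plane. In particular, they satisfy a fractional Helly theorem for triples and the $(p,q)$ theorem of Alon and Kleitman \cite{AK} for all $p\ge q\ge3$. They also asked what happens for larger excluded minors and on other surfaces.

This paper gives a quantitative answer. We treat graphs and surfaces together, and we allow the intersections to have several components.

\begin{definition}
Let $t\ge 3$ and $b\ge1$ be integers. A \textbf{\emph{$K_t$-free host}} is either a finite connected graph with no $K_t$ minor, or a compact connected surface in which $K_t$ does not embed. A \textbf{\emph{$b$-cover}} is a finite family $\FF$ of subsets of the host such that every intersection of members of $\FF$ has at most $b$ components.
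\end{definition}

In a graph, the points are the vertices and the components of a set are those of the subgraph it induces. In a surface the sets are arbitrary, and components are path-components. Thus the $1$-covers in graphs are the connected covers. Requiring a graph to be connected costs nothing, since we can join its components by bridges. By Euler's formula, a surface of Euler genus $g$ is a $K_t$-free host for some $t=O(\sqrt{g+1})$.

\subsection{The fractional Helly theorem}
Given a probability measure $\mu$ on $\FF$, the \textbf{\emph{weight}} of a point is the total measure of the members containing it. Our main technical result is the following.

\begin{thm}\label{fh}
There is an absolute constant $C_0$ with the following property. Let $\mu$ be a probability measure on a $b$-cover in a $K_t$-free host. If three independent $\mu$-random members have a common point with probability at least $\alpha>0$, then some point has weight at least $(\alpha/bt)^{C_0}$.
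\end{thm}

For the uniform measure this is a fractional Helly theorem in the usual form: if $\alpha\binom n3$ triples among $n\ge3$ members intersect, then $(2\alpha/9bt)^{C_0}n$ members intersect. Lines in the plane show that triples cannot be replaced by pairs.

Qualitative statements of this kind are known. The case $b=1$, $t=5$ is in \cite{HKL}. Pat\'akov\'a \cite{Patakova} settled the case of open sets on a surface with $b=1$, using work of Kalai and Pat\'akov\'a \cite{KP} and of Holmsen and Lee \cite{HL}. Goaoc, Holmsen and Pat\'akov\'a \cite{GHP} showed that triples suffice for every $b$, as part of a theorem on spaces with a forbidden homological minor. See \cite{survey} for a survey. These proofs rely on Ramsey-type or supersaturation arguments for hypergraphs whose size grows with $b$ and with the host. Consequently even the exponent of $\alpha$ that they produce depends on $b$ and $t$. In Theorem~\ref{fh} the exponent is absolute, and $b$ and $t$ enter polynomially.

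As in \cite{HKL,GHP}, we show that a high density of intersecting $k$-tuples propagates to larger tuples. The mechanism is different. We do not look for a complete partite configuration. Instead we use entropy to find a large set of intersecting $k$-tuples on which a natural random walk mixes quickly. Trajectories of this walk trace out paths in the host. They build a $K_t$ minor unless they often cross, and a crossing is an intersecting $(2k-2)$-tuple. The resulting inequality is accurate enough that its losses can be summed over all scales.

Holmsen, Kim and Lee conjectured that the nerve of a connected cover in a $K_t$-minor-free graph has no homology in dimensions $t-2$ and above. By a theorem of Kalai and Meshulam \cite{KM}, this would give a colorful Helly theorem with $t-1$ colors. We do not settle their conjecture, but we prove this consequence of it up to a logarithmic factor.

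\begin{thm}\label{colorful}
There is an absolute constant $C$ with the following property. Let $\FF_1,\dots,\FF_m$ be non-empty subfamilies of a connected cover in a $K_t$-minor-free graph, where $m\ge Ct\log t$. If $F_1\cap\dots\cap F_m\ne\emptyset$ for every choice of $F_i\in\FF_i$, then some $\FF_i$ has a common point.
\end{thm}

At least $t-1$ colors are needed: let each of $t-2$ color classes consist of all $(t-2)$-element sets of vertices of $K_{t-1}$.

\subsection{Piercing problems}
A family of non-empty sets has the \textbf{\emph{$(p,q)$ property}} if any $p$ of its members include $q$ with a common point. Its \textbf{\emph{piercing number}} is the least number of points needed to meet all members.

\begin{thm}\label{pq}
There is an absolute constant $C$ with the following property. Let $p\ge q\ge3$, and let $\FF$ be a $b$-cover in a $K_t$-free host. If $\FF$ has the $(p,q)$ property, then its piercing number is at most $(bpt)^C$.
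\end{thm}

On a surface of Euler genus $g$ the bound is therefore polynomial in $b$, $p$ and $g$ simultaneously. Finiteness of the piercing number follows from the fractional Helly theorems cited above and the work of Alon, Kalai, Matou\v sek and Meshulam \cite{AKMM}. Bounds that are polynomial in the number of pieces are known for more structured families, such as $d$-intervals \cite{Kaiser} and unions of convex sets \cite{KS}. For $b$-covers we know of no earlier bound that is polynomial in $b$ or in $t$, even when $p=q=3$.

Theorem~\ref{pq} needs a second ingredient besides Theorem~\ref{fh}. The usual construction of weak $\eps$-nets \cite{AKMM} (see \cite{CHJL} for recent improvements) has an exponent that grows with the Radon number, and here that number grows with $b$ and $t$. We give a construction whose exponent is absolute (Theorem~\ref{nets}).

\begin{remark}[Polynomial dependence is necessary]
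Every family of subsets of an $n$-element set is a $1$-cover in $K_n$, and an $n$-cover in a path. Any three sets of size greater than $2n/3$ intersect, and the family of all such sets has piercing number at least $n/3$. So the bound in Theorem~\ref{pq} must grow at least linearly in $t$ and in $b$. It clearly must do so in $p$. Similarly, take $n=s^3$ and the uniform measure on the $3s$ axis-parallel planes in $[s]^3$. Three random planes meet with probability at least $2/9$, while every point has weight $1/s$.
\end{remark}

Section~\ref{hosts} contains the only property of hosts that the main argument uses, together with its consequences for Radon partitions. Theorem~\ref{fh} is proved in Section~\ref{probabilities}, and Theorems~\ref{colorful} and~\ref{pq} in Section~\ref{helly}. Section~\ref{final} lists some open problems. All logarithms are natural.

\section{Properties of hosts}\label{hosts}

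\subsection{Crossing paths}
Let $H_t$ be obtained from $K_t$ by replacing each edge $ij$ with a path $i,(i,j),(j,i),j$. It has $t^2$ vertices and fewer than $3t^2/2$ edges. The following observation is of a familiar type; compare the use of almost-embeddings in \cite{KL}. Paths here may have repeated points.

\begin{lem}\label{crossing}
Assign to each vertex $u$ of $H_t$ a point $x_u$ of a $K_t$-free host, and to each edge $e=uv$ a path $P_e$ from $x_u$ to $x_v$. Then $P_e\cap P_{e'}\neq\emptyset$ for some pair of disjoint edges $e,e'$.
\end{lem}

\begin{proof}
Suppose not. If the host is a surface, then disjoint paths are at positive distance. We may therefore approximate the paths by edge paths in a fine triangulation while keeping the hypothesis. The graph of this triangulation has no $K_t$ minor, so it suffices to treat graphs.

For $i\in[t]$, let $B_i$ be the union of the paths assigned to the edges at $i$. These sets are connected and pairwise disjoint. The path assigned to the middle edge $(i,j)(j,i)$ joins $B_i$ to $B_j$. It avoids every other $B_l$ and the paths of all other middle edges. Hence the host has a $K_t$ minor, a contradiction.
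\end{proof}

\subsection{Radon partitions}
Fix a $b$-cover $\FF$ in a $K_t$-free host. Let $\FF^\cap$ consist of all intersections of members of $\FF$, the empty set, and the whole host. This is again a $b$-cover. The \textbf{\emph{hull}} $\conv S$ of a set or sequence $S$ of points is the smallest member of $\FF^\cap$ containing $S$.

We need a bound on the Radon number that is polynomial in both parameters. The proof follows the constrained drawings of Matou\v sek \cite{Matousek} and Pat\'ak \cite{Patak}, with averaging in place of their Ramsey-type steps. It uses the theorem of Bollob\'as and Thomason \cite{BT} and of Koml\'os and Szemer\'edi \cite{KSz}: for an absolute constant $c$, every graph of average degree at least $cs^2$ contains a subdivision of $K_s$.

\begin{lem}\label{radon}
There is an integer $r=O(b^5t^8)$ such that every sequence of $r$ points has two disjoint subsequences whose hulls meet.
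\end{lem}

\begin{proof}
Let $n=\lceil cb^2t^4\rceil+1$ and $r=n+(b-1)\binom n2$, and suppose that $x_1,\dots,x_r$ is a counterexample. Partition $[r]$ uniformly at random into a set $R$ of size $n$ and sets $S_{uv}$ of size $b-1$, one for each pair $uv$ in $R$. Call $uv$ \emph{good} if $x_u$ and $x_v$ lie in one component of $\conv\{x_i: i\in S_{uv}\cup\{u,v\}\}$.

This hull has at most $b$ components, so some two of its $b+1$ generating points lie in the same component. By symmetry, each pair is good with probability at least $1/\binom{b+1}2\ge b^{-2}$. Thus for some partition the good pairs form a graph on $R$ of average degree at least $ct^4$. This graph contains a subdivision of $K_{t^2}$, and hence a subdivision of $H_t$.

Each edge $e$ of $H_t$ now corresponds to a path of good pairs. Let $I_e$ consist of the vertices of that path and the sets $S_{uv}$ of its edges. We obtain a path $P_e$ in the host, contained in $\conv\{x_i:i\in I_e\}$. Disjoint edges have disjoint sets $I_e$, and therefore disjoint paths. This contradicts Lemma~\ref{crossing}.
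\end{proof}

Next we pass to random samples, by a shattering argument in the spirit of \cite{KS2}. We use the theorem of Karpovsky and Milman \cite{KMi}: if $\mathcal A\subset[3]^n$ has more than $\sum_{i<s}\binom ni2^{n-i}$ elements, then its projection to some $s$ coordinates is all of $[3]^s$.

\begin{lem}\label{samples}
Let $n=12r^2$, with $r$ as in Lemma~\ref{radon}, and let $\nu$ be a finitely supported probability measure on the host. Take three independent sequences, each consisting of $n$ independent $\nu$-random points. With probability at least $1/2$ their hulls have a common point.
\end{lem}

\begin{proof}
We first recall Jamison's argument \cite{Jamison} that any $r^2$ points include three disjoint subsequences whose hulls have a common point. Split the points into $r$ groups of size $r$. The $i$-th group has disjoint subsequences $S_i,S_i'$ with a point $z_i\in\conv S_i\cap\conv S_i'$. There are disjoint $I,J\subset[r]$ such that the hulls of $(z_i)_{i\in I}$ and $(z_j)_{j\in J}$ share a point. This point lies in the hulls of $\bigcup_{I}S_i$, $\bigcup_{I}S'_i$ and $\bigcup_{J}S_j$.

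Now fix any sequence of $n$ points. Let $\mathcal A\subset[3]^n$ be the set of colorings for which the hulls of the three color classes have no common point. By the previous paragraph, no projection of $\mathcal A$ to $r^2$ coordinates is surjective. So $|\mathcal A|/3^n$ is at most the probability that a binomial variable with parameters $n$ and $1/3$ is less than $r^2$. By Chebyshev's inequality this is less than $1/2$.

Finally, given the three random sequences, choose a uniform coloring $\chi\in[3]^n$, and let $x_i$ be the $i$-th term of sequence number $\chi(i)$. Then $(x_i)$ is independent of $\chi$, and each color class is a subsequence of the corresponding sequence. The lemma follows.
\end{proof}

\section{Intersection probabilities}\label{probabilities}

Fix a probability measure $\mu$ on a $b$-cover $\FF$ in a $K_t$-free host. Let $P(k)$ be the probability that $k$ independent $\mu$-random members have a common point. If $\beta$ is the largest weight of a point, then
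\begin{equation}\label{limit}
\beta^k\le P(k)\le 2^{|\FF|}\beta^k .
\end{equation}
Indeed, there are at most $2^{|\FF|}$ intersecting subfamilies, and each has measure at most $\beta$. So our task is to bound the exponential rate at which $P(k)$ decays. We will show that the average rate between $k$ and $2k-2$ is not much larger than the rate between $k-1$ and $k$. We then apply this at a carefully chosen scale.

\subsection{Expanding subsets}
Let $Y_1\subset[N]^k$ be non-empty. A \textbf{\emph{line system}} on $Y_1$ consists of one partition of $Y_1$ for each direction $i\in[k]$, such that points in the same part of the $i$-th partition agree outside coordinate $i$. The parts are called \emph{lines}, and lines of different directions are counted as distinct.

For a non-empty $Y\subset Y_1$, the \emph{line walk} on $Y$ moves as follows. From $y$ it chooses a uniform direction, takes the line $\ell$ of that direction through $y$, and moves to a uniform point of $\ell\cap Y$. Its transition matrix is an average of $k$ orthogonal projections. It is therefore symmetric and positive semidefinite, and the uniform distribution is stationary.

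The next lemma extracts an expander by optimizing a penalized density, as in \cite{KSz}. Measuring density by entropy ensures that the expander is large.

\begin{lem}\label{expander}
Suppose that a line system $\LL$ on $Y_1\subset[N]^k$ has at most $k|Y_1|/L$ lines, where $L>0$. Put $\Lambda=\log(eN)$ and $T=\lceil 8k^5\Lambda^5\rceil$. There is a non-empty $Y\subset Y_1$ with $|Y|\ge L^k/e$ such that all $T$-step transition probabilities of the line walk on $Y$ are at least $1/(2|Y|)$.
\end{lem}

\begin{proof}
For non-empty $Y\subset Y_1$, define
\[
\Psi(Y)=\frac1{|Y|}\sum_{\ell\in\LL}|\ell\cap Y|\log|\ell\cap Y| .
\]
Since $\sum_\ell|\ell|=k|Y_1|$, convexity gives $\Psi(Y_1)\ge k\log L$. If $y$ is uniform in $Y$ and $\mathsf H$ denotes entropy, then
\[
\Psi(Y)\le\sum_{i}\mathsf H(y_i\mid y_j,\ j\ne i)\le\sum_i\mathsf H(y_i\mid y_1,\dots,y_{i-1})=\log|Y|.
\]
Put $\theta=1/(k\Lambda)$, and choose $Y$ to maximize $\Psi(Y)-\theta\log|Y|$. Then
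\[
\log|Y|\ge\Psi(Y)\ge\Psi(Y_1)-\theta\log|Y_1|\ge k\log L-1,
\]
which is the required bound on $|Y|$.

We may assume $|Y|\ge2$. Let $A\subset Y$ have density $a=|A|/|Y|\in(0,1/2]$. For each line $\ell$ meeting $Y$, put
\[
w_\ell=\frac{|\ell\cap Y|}{k|Y|},\qquad a_\ell=\frac{|\ell\cap A|}{|\ell\cap Y|}.
\]
Write $h(x)=-x\log x-(1-x)\log(1-x)$. The choice of $Y$ gives
\[
\Psi(A)\le\Psi(Y)+\theta\log a,\qquad \Psi(Y\setminus A)\le\Psi(Y)+\theta\log(1-a).
\]
Consequently
\[
k\sum_\ell w_\ell h(a_\ell)=\Psi(Y)-a\Psi(A)-(1-a)\Psi(Y\setminus A)\ge\theta h(a)\ge\theta a .
\]
Each $a_\ell$ is a fraction with denominator at most $N$, so
\[
h(a_\ell)\le\Lambda\min(a_\ell,1-a_\ell)\le2\Lambda a_\ell(1-a_\ell).
\]
Hence the probability that a stationary step goes from $A$ to $Y\setminus A$ is
\[
\sum_\ell w_\ell a_\ell(1-a_\ell)\ge\frac{a}{2k^2\Lambda^2}.
\]
Thus the walk has conductance $\Phi\ge1/(2k^2\Lambda^2)$. By Cheeger's inequality for Markov chains \cite{SJ}, its second eigenvalue is at most $1-\Phi^2/2\le 1-1/(8k^4\Lambda^4)$. All eigenvalues are non-negative, so each $T$-step transition probability differs from $1/|Y|$ by at most $e^{-k\Lambda}=(eN)^{-k}\le1/(2|Y|)$.
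\end{proof}

\subsection{A stepping-up inequality}
We now play the line walk against Lemma~\ref{crossing}. The principle that an excluded minor forces flows to cross goes back to Biswal, Lee and Rao \cite{BLR}; see also \cite{Lee}.

\begin{prop}\label{step}
There is an absolute constant $C_1$ with the following property. Let $k\ge3$, suppose that $P(k)>0$, and put
\[
Q=P(k)\left(\frac{P(k)}{b\,P(k-1)}\right)^{k}\in(0,1].
\]
Then
\[
P(2k-2)\ \ge\ \frac{Q}{\bigl(kt\log(e/Q)\bigr)^{C_1}} .
\]
\end{prop}

\begin{proof}
Let $N$ be a positive integer, to be chosen at the end. Take independent $\mu$-random members $F_{i,a}$ for $i\in[k]$ and $a\in[N]$, and put
\[
Y_0=\Bigl\{y\in[N]^k:\ \textstyle\bigcap_{i}F_{i,y_i}\ne\emptyset\Bigr\}.
\]
For each $y\in Y_0$ choose a point $x_y$ in this intersection. Let $R_i(y)$ be the component of $\bigcap_{j\ne i}F_{j,y_j}$ that contains $x_y$. Place $y$ and $y'$ on the same line of direction $i$ if they agree outside coordinate $i$ and $R_i(y)=R_i(y')$. This defines a line system $\LL_0$ on $Y_0$, and
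\[
\EE|Y_0|=N^kP(k),\qquad \EE|\LL_0|\le bkN^{k-1}P(k-1).
\]

\medskip\noindent\textbf{Step 1: Removing points with many conflicts.}
Say that $y,y'\in Y_0$ \emph{conflict} if $R_i(y)\cap R_j(y')\ne\emptyset$ for some $i,j$. At most $kN^{2k-1}$ ordered pairs in $[N]^k$ agree in some coordinate. For any other pair, a conflict requires one of $k^2$ collections of $2k-2$ independent members to intersect. So, with $\delta=P(2k-2)+1/N$, the expected number of conflicting ordered pairs is at most $k^2N^{2k}\delta$.

Let $Y_1$ consist of the points of $Y_0$ that conflict with at most
\[
\Delta=\frac{2k^3N^k\delta}{P(k)}
\]
points. Then $\EE|Y_1|\ge(1-\frac1{2k})N^kP(k)>0$. Let $\LL$ be the line system induced on $Y_1$, and put
\[
L=\Bigl(1-\frac1{2k}\Bigr)\frac{NP(k)}{b\,P(k-1)} .
\]
The random variable $k|Y_1|-L|\LL|$ has non-negative expectation, and it vanishes when $Y_1$ is empty. We may therefore fix an outcome in which $Y_1\ne\emptyset$ and $|\LL|\le k|Y_1|/L$.

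Let $Y$, $T$ and $\Lambda$ be given by Lemma~\ref{expander}. As $(1-\frac1{2k})^k\ge\frac12$, we have $|Y|\ge N^kQ/(2eP(k))$. So two independent uniform points of $Y$ conflict with probability at most
\begin{equation}\label{conflict}
\frac{\Delta}{|Y|}\le\frac{4ek^3\delta}{Q}.
\end{equation}

\medskip\noindent\textbf{Step 2: Drawing $H_t$.}
Choose independent uniform points $y^u\in Y$, one for each vertex $u$ of $H_t$. Given these, choose independently for each edge $uv$ a trajectory $z_0,\dots,z_T$ of the line walk, started at $y^u$ and conditioned to end at $y^v$.

The points $z_s$ and $z_{s+1}$ lie on a common line, say of direction $i$. So $x_{z_s}$ and $x_{z_{s+1}}$ are joined by a path in $R_i(z_s)$. Concatenating these paths gives a path in the host from $x_{y^u}$ to $x_{y^v}$. If the paths of two edges meet, then one of the first $T$ points of one trajectory conflicts with one of the first $T$ points of the other.

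The event on which we condition has probability at least $1/(2|Y|)$. Hence each trajectory is at most twice as likely as it is for the stationary walk. In particular, the distribution of each $z_s$ is at most twice the uniform distribution. Trajectories of disjoint edges are independent. By \eqref{conflict}, the paths of two given disjoint edges therefore meet with probability at most $16eT^2k^3\delta/Q$.

There are fewer than $9t^4/8$ pairs of edges, and by Lemma~\ref{crossing} some disjoint pair has meeting paths in every outcome. So $18e\,t^4T^2k^3\delta\ge Q$. Since $T\le9k^5\Lambda^5$, this gives
\[
P(2k-2)+\frac1N\ \ge\ \frac{Q}{4000\,t^4k^{13}\log^{10}(eN)} .
\]
Take $N=\lceil(kt/Q)^{c'}\rceil$ for a large absolute constant $c'$. Then $1/N$ is at most half of the right-hand side, and $\log(eN)=O(kt\log(e/Q))$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{fh}}
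Put $f(n)=\log(1/P(n))$. This function is non-negative and non-decreasing, and it is finite by \eqref{limit}. The intersection of $g$ independent $\mu$-random members is a random member of the $b$-cover $\FF^\cap$. Applying Proposition~\ref{step} to its distribution, we get for all $g\ge1$ and $k\ge3$
\begin{equation}\label{rec}
f(2kg-2g)\le q+C_1\log\bigl(kt(1+q)\bigr),
\end{equation}
where
\[
q=f(kg)+k\bigl(f(kg)-f(kg-g)\bigr)+k\log b .
\]

\medskip\noindent\textbf{Bounded scales.}
Let $A_0=\log(bt/\alpha)$, so that $A_0>1$ and $f(3)\le A_0$. For $g=1$, inequality \eqref{rec} bounds $f(2k-2)$ by $f(k)+A_0$ times a constant depending only on $k$. Since $2k-2>k$ for $k\ge3$, iteration gives $f(n)\le c_nA_0$ for every $n$, where $c_n\ge1$ depends only on $n$.

Fix a power of four $n_0\ge16$ so large that
\begin{equation}\label{n0}
\tfrac1{20}\,n^{3/4}>6\sqrt n+C_1(5+2\log n)\qquad\text{for all }n\ge n_0 .
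\end{equation}
Put $A=c_{2n_0}A_0$. Then $A\ge\max\{1,\log(bt),f(2n_0)\}$. We claim that $\beta\ge e^{-2A}$. This proves the theorem with $C_0=2c_{2n_0}$. Suppose to the contrary that $\beta<e^{-2A}$.

\medskip\noindent\textbf{Choosing a scale.}
Let $g(n)$ be the largest power of two not exceeding $\sqrt n$, and let $S$ be the set of positive integers $n$ divisible by $g(n)$. By \eqref{limit} and our assumption, the function
\[
\phi(n)=f(n)-2An+An^{3/4}
\]
tends to infinity. Choose $n\in S$ minimizing $\phi$ over $S$.

We have $2n_0\in S$ and $\phi(2n_0)\le A-2An_0$, whereas $\phi(n')\ge2A-2An_0$ for all $n'<n_0$. Therefore $n\ge n_0$ and $\phi(n)<0$. In particular $f(n)\le2An$.

Put $g=g(n)$ and $k=n/g$, so that $g\le\sqrt n\le k\le2\sqrt n$. Both $n-g$ and $2n-2g$ belong to $S$, because $g(n-g)$ divides $g$ and $g(2n-2g)$ divides $2g$.

\medskip\noindent\textbf{The contradiction.}
From $\phi(n)\le\phi(n-g)$ and the concavity of $x^{3/4}$ we obtain
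\[
f(n)-f(n-g)\le2Ag-\tfrac34Ag\,n^{-1/4}.
\]
So the quantity $q$ in \eqref{rec} satisfies
\[
q\le f(n)+2An-\tfrac34An^{3/4}+2A\sqrt n\le6An .
\]
From $\phi(n)\le\phi(2n-2g)$ and $2^{3/4}-1<\frac7{10}$ we obtain
\[
f(2n-2g)\ge f(n)+2An-4A\sqrt n-\tfrac7{10}An^{3/4}.
\]
Substituting both estimates into \eqref{rec} gives
\[
\tfrac1{20}An^{3/4}\le6A\sqrt n+C_1\log\bigl(14\,tAn^{3/2}\bigr)\le6A\sqrt n+C_1A(5+2\log n).
\]
This contradicts \eqref{n0}.\qed

\section{Helly-type theorems}\label{helly}

\subsection{Colorful theorems}
Theorem~\ref{fh} has a colorful version, in which the conclusion improves with the number of colors.

\begin{thm}\label{colfrac}
Let $\mu_1,\dots,\mu_m$ be probability measures on a $b$-cover in a $K_t$-free host, where $m\ge3$. Suppose that independent random members $F_i\sim\mu_i$ have a common point with probability at least $\alpha>0$. Then for some $i$ there is a point of $\mu_i$-weight at least $(\alpha/bt)^{15C_0/m}$.
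\end{thm}

\begin{proof}
Split $[m]$ into three groups, each of size at least $\lfloor m/3\rfloor\ge m/5$. Let $\nu_j$ be the distribution of the intersection of the $F_i$ over the $j$-th group, and let $\nu=(\nu_1+\nu_2+\nu_3)/3$. Three independent $\nu$-random members of $\FF^\cap$ intersect with probability at least $2\alpha/9$.

By Theorem~\ref{fh}, some point has $\nu$-weight at least $(2\alpha/9bt)^{C_0}\ge(\alpha/bt)^{3C_0}$. The same bound holds for its $\nu_j$-weight, for some $j$. That weight is the product of its $\mu_i$-weights over the $j$-th group, and the largest factor satisfies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colorful}]
A connected cover in a $K_t$-minor-free graph has Helly number at most $t-1$ (see \cite[Theorem 4.1]{HKL} and the earlier paper \cite{DM}). Suppose that no $\FF_i$ has a common point. Then each $\FF_i$ has a subfamily of at most $t-1$ members with empty intersection. Let $\mu_i$ be uniform on this subfamily. Every point has $\mu_i$-weight at most $1-\frac1{t-1}<e^{-1/t}$. Theorem~\ref{colfrac} with $\alpha=b=1$ now gives $m<15C_0t\log t$.
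\end{proof}

\subsection{Weak $\eps$-nets}
We apply Theorem~\ref{fh} to hulls of random samples. The sample size depends on $b$ and $t$, but it will enter the size of the net only as a factor.

\begin{thm}\label{nets}
There is an absolute constant $C$ with the following property. Let $\FF$ be a $b$-cover in a $K_t$-free host, let $\nu$ be a finitely supported probability measure on the host, and let $0<\eps\le1$. Then some set of at most $(bt/\eps)^C$ points meets every $F\in\FF$ with $\nu(F)\ge\eps$.
\end{thm}

\begin{proof}
Let $\HH$ be the family of members with $\nu(F)\ge\eps$, which we may assume is non-empty. With $n$ as in Lemma~\ref{samples}, put
\[
s=\lceil16n/\eps^3\rceil,\qquad \eta=(\eps^3/8bt)^{C_0}.
\]
Let $X$ be a sequence of $s$ independent $\nu$-random points. For $F\in\HH$, let $F[X]$ be the hull of the terms of $X$ that lie in $F$. Note that $F[X]\subset F$.

\medskip\noindent\textbf{Step 1: A popular point.}
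Let $\mu$ be any probability measure on $\HH$, and let $F\sim\mu$ be independent of $X$. We claim that some point lies in $F[X]$ with probability at least $\eta$.

Take three independent copies $(F_i,X_i)$ of $(F,X)$, and put $U=F_1\cap F_2\cap F_3$. By Jensen's inequality,
\[
\EE\,\nu(U)=\sum_x\nu(x)\Pr(x\in F)^3\ge\eps^3 .
\]
So $\nu(U)\ge\eps^3/2$ with probability at least $\eps^3/2$. Fix $F_1,F_2,F_3$ for which this holds.

The number of terms of $X_i$ in $U$ is binomial with mean at least $8n$. By Chebyshev's inequality, with probability at least $1/2$ each of the three sequences has at least $n$ terms in $U$. Condition on the positions of these terms. The first $n$ of them in each sequence are then independent samples from $\nu$ conditioned on $U$. By Lemma~\ref{samples}, the three hulls have a common point with probability at least $1/2$.

Altogether, $F_1[X_1]\cap F_2[X_2]\cap F_3[X_3]\ne\emptyset$ with probability at least $\eps^3/8$. The claim follows from Theorem~\ref{fh}, applied to the distribution of $F[X]$ on $\FF^\cap$.

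\medskip\noindent\textbf{Step 2: Duality.}
Points contained in the same members of $\FF$ are interchangeable, so only finitely many points matter. By Step~1 and the minimax theorem, there is a finitely supported probability measure $\rho$ on the host with $\EE_X\,\rho(F[X])\ge\eta$ for all $F\in\HH$. Hence
\begin{equation}\label{heavy}
\Pr\nolimits_X\bigl(\rho(F[X])\ge\eta/2\bigr)\ge\eta/2\qquad\text{for all }F\in\HH .
\end{equation}

\medskip\noindent\textbf{Step 3: Sampling.}
Let $Z$ consist of
\[
M=\Bigl\lceil\frac2\eta\Bigl(s+\log\frac4\eta\Bigr)\Bigr\rceil
\]
independent $\rho$-random points. Call $X$ \emph{bad} if the hull of some subsequence of $X$ has $\rho$-measure at least $\eta/2$ and avoids $Z$. A fixed $X$ is bad with probability at most $2^se^{-M\eta/2}\le\eta/4$. We may therefore fix $Z$ so that a random $X$ is bad with probability at most $\eta/4$.

Let $F\in\HH$. By \eqref{heavy}, there is a sequence $X$ that is not bad and has $\rho(F[X])\ge\eta/2$. Then $Z$ meets $F[X]$, and hence $F$. Finally, $s$ and $1/\eta$ are bounded by fixed powers of $bt/\eps$, and so is $M$.
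\end{proof}

\subsection{Proof of Theorem~\ref{pq}}
We follow the scheme of Alon and Kleitman \cite{AK}. The family has the $(p,3)$ property. Any sequence of $2p-1$ members either contains $p$ distinct members or repeats some member three times. In both cases three of its terms have a common point. So for every probability measure on $\FF$ we have
\[
P(3)\ge\binom{2p-1}3^{-1}\ge(2p)^{-3}.
\]
By Theorem~\ref{fh}, every probability measure on $\FF$ gives some point weight at least $\eps=(8p^3bt)^{-C_0}$. The minimax theorem then yields a finitely supported probability measure $\nu$ on the host with $\nu(F)\ge\eps$ for all $F\in\FF$. By Theorem~\ref{nets}, the piercing number of $\FF$ is bounded by a fixed power of $bt/\eps$, and hence by a fixed power of $bpt$.\qed

\section{Concluding remarks}\label{final}

\subsection{The homological conjecture}
The proofs above do not control the homology of the nerve, and they do not decide the conjecture of Holmsen, Kim and Lee. Theorem~\ref{colorful} does limit one possible source of counterexamples: a failure of the colorful Helly theorem can exceed the conjectured bound by at most a factor $O(\log t)$. Removing this factor would be a natural next step.

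\subsection{Exponents}
The absolute constants given by our proofs are large, mainly because of the choice of $n_0$. Can the weight in Theorem~\ref{fh} be improved to $\alpha/(bt)^{O(1)}$? Can every connected cover in a $K_t$-minor-free graph in which any three members intersect be pierced by $O(t)$ points?

\subsection{Higher dimensions}
The theorems of \cite{GHP} apply in every dimension, to families whose intersections have bounded Betti numbers. Our random walks produce only paths. Carrying the method over to that setting would seem to require a version of Lemma~\ref{expander} that also fills higher-dimensional cycles.

\end{document}
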